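# A Cayley–Hamilton proof of dynamical localisation and the area law for subshifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastur and Shamis proved that the averaged eigenfunction correlator decays exponentially for Schrödinger operators generated by subshifts of finite type. They deduced the area law for free fermions near the bottom of the spectrum. We give a short, elementary proof. The Cayley–Hamilton theorem for a 2×2 matrix bounds the correlator directly by ratios of transfer-matrix norms, and summation by parts handles all energies at once. No Green functions, finite-volume operators, resonance estimates or eigenfunction expansions are needed. The area law follows at all but finitely many Fermi energies, with an exponential rate of convergence.

## 1. Results

### Setting

Let $\Omega\subset\mathcal A^{\mathbb Z}$ be a closed shift-invariant set of sequences over a finite alphabet. Let $T$ be the left shift and $\mathbb P$ a $T$-invariant probability measure. The measure has *bounded distortion* if, for some $D\ge1$,
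$$D^{-1}\le \frac{\mathbb P(U\cap W)}{\mathbb P(U)\,\mathbb P(W)}\le D$$
whenever $U,W$ are cylinders on disjoint intervals of coordinates and $U\cap W\neq\emptyset$. (In particular, nonempty cylinders have positive measure.) Summing the upper bound over cylinders gives
$$\mathbb E[\xi\zeta]\le D\,\mathbb E[\xi]\,\mathbb E[\zeta] \tag{BD}$$
for all $\xi,\zeta\ge0$ that depend on disjoint finite intervals of coordinates.

Let $v:\Omega\to\mathbb R$ be $\alpha$-Hölder for some $\alpha>0$. That is, for some $C_v\ge1$ and all $k\ge0$,
$$|v(\omega)-v(\omega')|\le C_ve^{-\alpha k}\quad\text{if }\omega_j=\omega'_j\text{ for all }|j|\le k.$$
This includes locally constant functions. On $\ell^2(\mathbb Z)$ consider
$$(H\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n),\qquad V(n)=v(T^n\omega).$$
Its spectrum lies in $[-b,b]$, where $b=2+\|v\|_\infty$. The transfer matrices are
$$\tau_j(\lambda)=\begin{pmatrix}\lambda-V(j)&-1\\1&0\end{pmatrix},\qquad \Phi_{k,l}=\tau_{l-1}\cdots\tau_k\quad(k<l).$$
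For 2×2 matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm. It is submultiplicative, and $\|M\|=\|M^{\mathsf T}\|=\|M^{-1}\|\ge1$ on $SL_2(\mathbb R)$.

Let $\gamma(\lambda)=\lim_N N^{-1}\mathbb E\log\|\Phi_{0,N}(\lambda)\|$ be the Lyapunov exponent. We use two standard conditions on a set $I\subset\mathbb R$. Neither depends on the choice of matrix norm.

**(PLE)** $\gamma_0:=\inf_I\gamma>0$.

**(ULD)** For each $\epsilon>0$ there are $C,c>0$ such that, for all $\lambda\in I$ and $N\ge1$,
$$\mathbb P\big\{\big|N^{-1}\log\|\Phi_{0,N}(\lambda)\|-\gamma(\lambda)\big|>\epsilon\big\}\le Ce^{-cN}.$$

For a Borel set $I$, the *eigenfunction correlator* is
$$Q_I(m,n)=\sup_{|\phi|\le1}\big|\langle\delta_m,(\phi\chi_I)(H)\delta_n\rangle\big|\le1,$$
where $\phi$ runs over complex Borel functions. This is the total variation on $I$ of a real spectral measure, so real continuous $\phi$ give the same supremum.

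**Theorem A.** *Suppose that $\mathbb P$ satisfies (BD), that $v$ is Hölder, and that (PLE) and (ULD) hold on a Borel set $I$. Then there are $C,c>0$ such that*
$$\mathbb E\,Q_I(m,n)\le Ce^{-c|m-n|}\qquad(m,n\in\mathbb Z).$$
*In particular, $\mathbb E\sup_t|\langle\delta_m,e^{-itH}\chi_I(H)\delta_n\rangle|\le Ce^{-c|m-n|}$.*

For the area law we make the standing assumptions of [ADZ2, PS1].

**(S)** $\Omega$ is a subshift of finite type with a fixed point, and $\mathbb P$ is ergodic with bounded distortion. The function $v$ is non-constant, and is either locally constant or globally fiber bunched. The latter means that $v$ is $\alpha$-Hölder, $0<\alpha\le1$, with $\|v\|_\infty<(e^{\alpha/2}-1)^2/9$.

Let $\varepsilon_-<\varepsilon_+$ be the extreme points of the almost sure spectrum. The Fermi projection at energy $\varepsilon_F$ is $P=\chi_{(\varepsilon_-,\varepsilon_F]}(H)$. The entanglement entropy of $\Lambda=[-L,L]\cap\mathbb Z$ is
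$$S_\Lambda=\operatorname{Tr}h(\chi_\Lambda P\chi_\Lambda),\qquad h(t)=-t\log t-(1-t)\log(1-t).$$

**Theorem B.** *Assume (S). For all but finitely many $\varepsilon_F\in(\varepsilon_-,\varepsilon_+)$ there are $s\in(0,\infty)$ and $C,c>0$ such that*
$$|\mathbb E\,S_\Lambda-s|\le Ce^{-cL}\qquad(L\ge1).$$
*In particular, there is $\varepsilon_0>\varepsilon_-$ such that the area law holds for every $\varepsilon_F\in(\varepsilon_-,\varepsilon_0]$.*

### Previous results

Avila, Damanik and Zhang proved spectral localisation under (S), together with the following theorem.

**Theorem ADZ** ([ADZ1]; [ADZ2, Theorem 2.10 and the paragraph before it]). *Under (S) there is a finite set $\mathcal F$ such that (PLE) and (ULD) hold on every compact subset of $[\varepsilon_-,\varepsilon_+]\setminus\mathcal F$.*

This theorem concerns transfer matrices at one energy at a time. The passage from (PLE) and (ULD) to the averaged correlator and the area law is the main result of Pastur and Shamis [PS1]. Their Theorem 5 is Theorem A under the assumptions (S). Their Theorem 4 is the last sentence of Theorem B, and uses Theorem ADZ and the entropy asymptotics of [EPS]. Their recent survey [PS2] follows the same route, through finite-volume Green functions. The separate results of [PS1] on almost periodic potentials are not considered here.

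For independent potentials, single-scale proofs of localisation from large deviations were given in [B+, JZ, GK], and exponential decay in expectation in [GZ]. The argument closest to [PS1] and to ours is that of Macera and Sodin [MS]. It uses Green functions, a Wegner-type estimate and a fractional-moment formula for the correlator.

### What is new

The main contribution is the proof, in particular the deterministic Lemma 1. Section 2 proves Theorem A using only the functional calculus and elementary algebra and probability. Section 3 proves Theorem B using Theorem ADZ, as [PS1] does, and two classical inequalities. It does not use [EPS].

The statements are also stronger than those of [PS1]. Theorem A needs no finite-type structure, ergodicity, fixed point or bunching. Theorem B is not confined to the bottom of the spectrum, and it gives a rate.

## 2. Proof of Theorem A

Fix $N\ge1$. For a site $x$, let $A=\Phi_{x-N,x}(\lambda)$ and $B=\Phi_{x,x+N}(\lambda)$ be the transfer matrices on its two sides. Put
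$$R_x(\lambda)=\frac{\sqrt{\|A\|^2+\|B\|^2}}{\|BA\|},\qquad r_x=\min(1,R_x).$$
These are positive continuous functions of $\lambda\in\mathbb R$.

**Lemma 1.** *For every bounded real potential, every Borel set $I$ and all $m,n,N$,*
$$Q_I(m,n)\le17\,\sup_{\lambda\in I}r_m(\lambda)\,r_n(\lambda).$$

*Proof.* Let $M=BA$. The matrix $M^{\mathsf T}M$ has determinant $1$ and trace $\|M\|^2$. By the Cayley–Hamilton theorem,
$$M^{\mathsf T}M+(M^{\mathsf T}M)^{-1}=\|M\|^2\,\mathrm{Id}.$$
Multiply by $A$ on the left and by $A^{-1}$ on the right. This gives
$$\mathrm{Id}=XB+YA^{-1},\qquad X=\frac{AM^{\mathsf T}}{\|M\|^2},\qquad Y=\frac{B^{-1}(M^{\mathsf T})^{-1}}{\|M\|^2}. \tag{1}$$
The entries of $X$ and $Y$ are continuous in $\lambda$. They are at most $R_x(\lambda)$ in modulus, since $\|X\|\le\|A\|/\|M\|$ and $\|Y\|\le\|B\|/\|M\|$.

Now substitute $H$ for $\lambda$ in every entry, so that the matrices act on pairs of vectors in $\ell^2(\mathbb Z)$. This substitution respects sums and products. Let $u_j=(\delta_j,\delta_{j-1})^{\mathsf T}$. The definition of $H$ says that $\tau_j(H)u_j=u_{j+1}$. Hence $B(H)u_x=u_{x+N}$ and $A^{-1}(H)u_x=u_{x-N}$, and (1) gives
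$$u_x=X(H)u_{x+N}+Y(H)u_{x-N}.$$
The first row expresses $\delta_x$ as a sum of four vectors of the form $a(H)\delta_y$ with $|a|\le R_x$. Therefore $\|R_x(H)^{-1}\delta_x\|\le4$.

Since $r_x^{-2}\le1+R_x^{-2}$, the vector $w_x=r_x(H)^{-1}\delta_x$ satisfies $\|w_x\|^2\le17$. For $|\phi|\le1$ we conclude that
$$|\langle\delta_m,(\phi\chi_I)(H)\delta_n\rangle|=|\langle w_m,(\phi\chi_I r_mr_n)(H)w_n\rangle|\le17\sup_I r_mr_n.\qquad\blacksquare$$

The next lemma moves the supremum outside the expectation.

**Lemma 2.** *Assume (BD). Let $f,g:\mathbb R\to[0,1]$ be random continuous functions that depend on disjoint finite intervals of coordinates of $\omega$. Suppose that each has total variation at most $K$, and that $\mathbb Ef(\lambda)\le\rho$ and $\mathbb Eg(\lambda)\le\rho$ for every $\lambda\in I$. Then*
$$\mathbb E\sup_I fg\le(1+2DK)\rho.$$

*Proof.* Take nonrandom points $\lambda_1<\dots<\lambda_k$ in $I$, and write $f_j=f(\lambda_j)$, $g_j=g(\lambda_j)$. Telescoping gives
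$$\max_jf_jg_j\le f_1g_1+\sum_{j<k}|f_{j+1}-f_j|\,g_{j+1}+\sum_{j<k}f_j\,|g_{j+1}-g_j|.$$
The first term has expectation at most $\rho$. By (BD), applied to each summand, each sum has expectation at most $DK\rho$. Let the finite set of points increase to a dense subset of $I$, and apply monotone convergence. $\blacksquare$

**Proof of Theorem A.** We may assume $I\subset[-b,b]$. We check the three hypotheses of Lemma 2.

*Small mean.* Fix $\lambda\in I$, and apply (ULD) with $\epsilon=\gamma_0/6$ to the three matrices $A$, $B$ and $BA$, using shift invariance. Outside an event of probability at most $3Ce^{-cN}$,
$$R_x(\lambda)\le\sqrt2\,e^{(\gamma(\lambda)+\epsilon)N-2(\gamma(\lambda)-\epsilon)N}\le\sqrt2\,e^{-\gamma_0N/2}.$$
Since $r_x\le1$, there are $C_1,c_1>0$ such that
$$\mathbb E\,r_x(\lambda)\le C_1e^{-c_1N}\qquad(\lambda\in I,\ x\in\mathbb Z,\ N\ge1). \tag{2}$$

*Bounded variation.* The function $R_x^2$ is a ratio of positive polynomials of degrees at most $2N$ and $4N$. The numerator of its derivative has degree less than $6N$. So $\mathbb R$ splits into at most $6N$ intervals on which $r_x$ is monotone. Hence, for every $\omega$, the total variation of $r_x$ is at most $6N$.

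*Locality.* Let $\Gamma\ge1$ bound $\|\tau_j(\lambda)\|$ for all $\omega$, $j$ and $|\lambda|\le b$. Fix an integer $\kappa$ with $e^{\alpha(\kappa-1)}\ge2C_v\Gamma^2$, and let $W_x=[x-\kappa N,x+\kappa N]$.

If $\omega$ and $\omega'$ agree on $W_x$, their potentials differ by at most $C_ve^{-\alpha(\kappa-1)N}$ on $[x-N,x+N]$. Changing one factor at a time, we see that each of $A$, $B$ and $BA$ changes by at most
$$2N\,\Gamma^{2N}C_ve^{-\alpha(\kappa-1)N}\le\big(2C_v\Gamma^2e^{-\alpha(\kappa-1)}\big)^N\le1.$$
These matrices have norm at least $1$, so each norm changes by a factor of at most $2$. Thus $r_x$ changes by a factor of at most $4$ on $I$.

Choose one point in each nonempty cylinder on $W_x$. Let $\tilde r_x$ be $r_x$ evaluated at the chosen point of the cylinder containing $\omega$. Then $\tilde r_x$ depends only on the coordinates in $W_x$, has total variation at most $6N$, and satisfies
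$$\tfrac14r_x\le\tilde r_x\le4r_x\quad\text{on }I. \tag{3}$$

*Conclusion.* Suppose $|m-n|\ge3\kappa$, and take $N=\lfloor|m-n|/(3\kappa)\rfloor$. Then $W_m$ and $W_n$ are disjoint. By (2) and (3), Lemma 2 applies to $\tilde r_m,\tilde r_n$ with $K=6N$ and $\rho=4C_1e^{-c_1N}$. Together with Lemma 1 and (3), this gives
$$\mathbb E\,Q_I(m,n)\le17\cdot16\;\mathbb E\sup_I\tilde r_m\tilde r_n\le1088\,C_1(1+12DN)\,e^{-c_1N}.$$
The right side decays exponentially in $|m-n|$. For $|m-n|<3\kappa$, use $Q_I\le1$. $\blacksquare$

## 3. Proof of Theorem B

We use two classical inequalities.

- **Hoeffding [Ho].** If $\beta$ is binomial with parameters $k\ge1$ and $t$, and $\theta>0$, then each of the events $\{\beta/k\ge t+\theta\}$ and $\{\beta/k\le t-\theta\}$ has probability at most $e^{-2k\theta^2}$.
- **Mirsky [Mi].** The decreasingly ordered singular values satisfy $\sum_j|s_j(Z)-s_j(Z')|\le\|Z-Z'\|_1$, where $\|\cdot\|_1$ is the trace norm. This extends from matrices to trace-class operators by finite-rank approximation.

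Fix $\varepsilon_F\in(\varepsilon_-,\varepsilon_+)\setminus\mathcal F$. By Theorem ADZ, Theorem A applies to $I=[\varepsilon_F-\eta,\varepsilon_F+\eta]$ for some $\eta>0$.

The projection $\chi_{\{\varepsilon_-\}}(H)$ has trace at most $2$, and its infinitely many diagonal entries have the same expectation. It therefore vanishes almost surely. So we may take $P=\chi(H)$ with $\chi=\chi_{(-\infty,\varepsilon_F]}$.

Put $p_k=\mathbb E|P(0,k)|$. By shift invariance, $\mathbb E|P(x,y)|=p_{|x-y|}$.

### Step 1. The sequence $p_k$ decays exponentially

Let $t(\lambda)=(\lambda+b)/(2b)$. For $k\ge1$, consider the Bernstein polynomial
$$q(\lambda)=\sum_{0\le j\le k\,t(\varepsilon_F)}\binom kj\,t(\lambda)^j\,(1-t(\lambda))^{k-j}.$$
On $[-b,b]$ we have $|\chi-q|\le1$. On $[-b,b]\setminus I$, Hoeffding's inequality gives $|\chi-q|\le e^{-k\eta^2/(2b^2)}$.

Since $H$ is tridiagonal and $\deg q\le k$, the $(0,k+1)$ entry of $q(H)$ vanishes. Splitting $\chi-q$ into its parts on and off $I$, we obtain
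$$|P(0,k+1)|\le Q_I(0,k+1)+e^{-k\eta^2/(2b^2)}.$$
By Theorem A, $p_k\le Ce^{-ck}$.

### Step 2. The entropy is a Lipschitz function of a commutator

Define $G$ on $[0,\frac12]$ by $G(\sqrt{t(1-t)})=h(t)$, which is consistent because $h(t)=h(1-t)$. Extend $G$ by the constant $\log2$ to $[\frac12,\infty)$. Writing $(1-t)/t=e^{2u}$ with $u>0$, we find
$$G'\big(\sqrt{t(1-t)}\big)=\frac{2\sqrt{t(1-t)}}{1-2t}\,\log\frac{1-t}t=\frac{2u}{\sinh u}\in(0,2).$$
So $G$ is $2$-Lipschitz and vanishes only at $0$. For trace-class $Z$, put
$$\mathcal S(Z)=\tfrac12\sum_jG(s_j(Z)).$$
This functional is additive over direct sums, and is positive unless $Z=0$. By Mirsky's inequality,
$$|\mathcal S(Z)-\mathcal S(Z')|\le\|Z-Z'\|_1. \tag{4}$$

Let $J=(1-\chi_\Lambda)P\chi_\Lambda$ and $P_\Lambda=\chi_\Lambda P\chi_\Lambda$. Then $J^*J=P_\Lambda-P_\Lambda^2$. The commutator $[P,\chi_\Lambda]=J-J^*$ has the same nonzero singular values as $J$, each repeated twice. Hence
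$$S_\Lambda=\mathcal S([P,\chi_\Lambda]). \tag{5}$$

### Step 3. The two ends of $\Lambda$ separate

Let $Z_a=[P,\chi_{[a,\infty)}]$. Its entries are $\pm P(x,y)$ when $x$ and $y$ lie on opposite sides of $a-\frac12$, and zero otherwise. There are $2k$ such ordered pairs at distance $k$. The trace norm is at most the sum of the moduli of the entries, so
$$\mathbb E\|Z_a\|_1\le2\sum_{k\ge1}kp_k<\infty.$$
Thus $s:=2\,\mathbb E\,\mathcal S(Z_a)$ is finite. By shift invariance it does not depend on $a$.

Let $Z_a'$ be the compression of $Z_a$ to $[a-L,a+L-1]$. Every discarded nonzero entry has $|x-y|>L$, so
$$\mathbb E\|Z_a-Z_a'\|_1\le2\sum_{k>L}kp_k. \tag{6}$$
We have $[P,\chi_\Lambda]=Z_{-L}-Z_{L+1}$. The operators $Z'_{-L}$ and $Z'_{L+1}$ act on the disjoint intervals $[-2L,-1]$ and $[1,2L]$. Therefore
$$\mathcal S(Z'_{-L}-Z'_{L+1})=\mathcal S(Z'_{-L})+\mathcal S(Z'_{L+1}).$$
Remove the four primes using (4) and (6), and apply (5). This gives
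$$|\mathbb E\,S_\Lambda-s|\le8\sum_{k>L}kp_k,$$
which is exponentially small by Step 1.

### Step 4. The limit is positive

If $s=0$, then almost surely $Z_a=0$ for every $a$, so $P$ is diagonal. The $(x,x+1)$ entry of $PH=HP$ then reads $P(x,x)=P(x+1,x+1)$. Hence $P=0$ or $P=1$. This is impossible, because $H$ has spectrum on both sides of $\varepsilon_F$.

Finally, $\mathcal F$ is finite, so some interval $(\varepsilon_-,\varepsilon_0]$ with $\varepsilon_-<\varepsilon_0<\varepsilon_+$ avoids it. This holds whether or not $\varepsilon_-\in\mathcal F$, and gives the last assertion of the theorem. $\blacksquare$

## 4. Comparison and credit

The table shows what replaces each step of the earlier proof.

| Step in [PS1] | Here |
|---|---|
| Large deviations simultaneously on all subintervals of a box | Three applications of (ULD) |
| Cramer's rule for the Green functions of four boxes, and a resonance estimate | Not needed |
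| Resolvent expansions, the correlator as a singular limit of fractional moments, and an infinite-volume limit | Identity (1), evaluated at $H$ |
| A resolvent perturbation lemma for bad and resonant sets | Three norms change by a factor of at most 2 |
| Counting endpoints of bad intervals, and the convergence theorem for Markov chains | Lemma 2, directly from (BD), with no Markov structure |
| Localisation at all energies below $\varepsilon_F$, and the entropy theorem of [EPS] | Localisation near $\varepsilon_F$, and Section 3 |

Several ingredients have precedents.

- The degree count and Lemma 2 are an integrated form of the endpoint argument of Macera and Sodin [MS], which [PS1] also uses.
- Approximation by functions of finitely many coordinates is standard, and appears in [PS1].
- Testing transfer matrices against spectral measures through the recursion for the vectors $\delta_j$ is in the spirit of Last and Simon [LS].
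- The use of Cayley–Hamilton to control solutions recalls Gordon's lemma [Go]. There it requires near-repetitions of the potential. Here it is applied to $M^{\mathsf T}M$ and requires none.
- That localisation near the Fermi energy suffices for decay of $P$ is known from the fractional-moment method [AG]. Step 1 obtains it by the standard device of polynomial approximation.
- Writing the entropy in terms of $P_\Lambda-P_\Lambda^2$, and its limit as a sum of two half-line terms, follows [EPS].
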